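\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\hs}{\mathrm{hs}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
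\DeclareMathOperator{\arccot}{arccot}

\title{Cusp universality for correlated random matrices by a single interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Universality, cusp singularity, local law, correlated random matrix, interpolation}

\begin{document}

\begin{abstract}
Erd\H{o}s, Henheik and Riabov derived cusp universality for correlated random matrices from an optimal local law valid throughout the spectrum. We give a simpler proof of this law, with the same error bounds and in both symmetry classes. We differentiate expectations along the path $\sqrt t\,W$ while the spectral parameter moves on a line of matrices. The path starts with zero error, and the only critical term is controlled by one Cauchy--Schwarz inequality. The proof uses no global law, stability operator, stochastic flow, induction on scales or dynamics of spectral gaps. It also yields the local law under flatness instead of fullness. As in the original proof, the passage from the local law to universality is quoted from earlier work.
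\end{abstract}

\maketitle

\section{Introduction}

According to the Wigner--Dyson--Mehta conjecture, the eigenvalues of a large random matrix, viewed on the scale of their spacing, retain no information on the ensemble except its symmetry class and the local shape of the density. For mean-field ensembles three shapes occur \cite{AEK}: the bulk, the square-root edge and the cubic-root cusp. For correlated entries the first two cases were treated in \cite{AjEK,EKS,AEKS}. The cusp statistics were computed by Br\'ezin and Hikami \cite{BH} for a deformed GUE matrix. Their universality was proved in \cite{Cusp1,Cusp2} for independent entries, and by Erd\H{o}s, Henheik and Riabov \cite{EHR} for correlated ones. We give a simpler proof of this last result, Theorem~\ref{thm:univ} below.

Such proofs have three steps \cite{EY}: a local law, universality in the presence of a small Gaussian component, and the removal of that component. At the cusp, the last two steps were already available for correlated matrices from \cite{Cusp1,Cusp2}. What \cite{EHR} supplies, and what we prove anew, is the first. It compares the resolvent $G(z)$ of $H=A+W$ at $z=E+\ii\eta$ with the solution $M(z)$ of the matrix Dyson equation:
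\[
|(G-M)_{\bm x\bm y}|\prec\sqrt{\frac{\rho(z)}{N\eta}}\,\|\bm x\|\|\bm y\|,\qquad
|\av{(G-M)B}|\prec\frac{\|B\|_{\hs}}{N\dist(z,\supp\rho)}.
\]

The difficulty is the instability of the Dyson equation at a cusp. In \cite{Cusp1} it is overcome by a cancellation in a diagrammatic expansion. In \cite{EHR} it is avoided by the Zigzag strategy. There one first proves a global law by inverting the stability operator. One then descends through the scales, alternating a stochastic flow with a Green function comparison that has its own inner induction. A second run of this scheme, on domains that follow the moving spectral edges, excludes eigenvalues from the gaps. Recent variants for other models \cite{CEH,MM} streamline the comparison but keep the alternation.

We replace this scheme by one path. With $\cS$ the self-energy operator, put
\begin{equation}\label{eq:path}
G_t:=(A+\sqrt t\,W-Z_t)^{-1},\qquad Z_t:=z+(1-t)\cS[M(z)],\qquad 0\le t\le1 .
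\end{equation}
Then $G_1=G(z)$, and the Dyson equation says precisely that $G_0=M(z)$. The cumulant expansion acts as an It\^o formula along this path. Second cumulants produce the drift $G_t\cS[G_t-M]G_t$, and the higher cumulants contribute terms that are integrable in time. So everything depends on $\cS[G_t-M]$. Our main observation is that this matrix obeys a closed inequality with the sharp constant, if it is measured in operator norm relative to $\cS[\Im M]$; see \eqref{eq:key}. The local laws then follow by integration. The same integration, applied to the logarithm of the determinant, counts the eigenvalues below a point of a gap with an error $o(1)$. This excludes outliers and proves band rigidity at once.

Several ingredients are borrowed. The method of characteristics goes back to Pastur \cite{Pastur} and was developed for local laws in \cite{HL,vSW}, among others; in \cite{vSW} the flow also starts from the zero matrix. For real $z$ in a gap, the path \eqref{eq:path} is the homotopy used for band rigidity in \cite[Section~5]{AEKS}, where the local law is an input. Cumulant expansions along interpolations appear in \cite{LP,BvH}, and $\log\Tr\exp$ is the usual substitute for the norm in matrix concentration \cite{Tropp}. From \cite{EHR} we take the treatment of third cumulants by writing $G=M+(G-M)$, the way Hilbert--Schmidt norms are extracted from the isotropic law, and the use of analyticity inside the gaps.

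No result of \cite{EHR} is used. Besides the basic properties of $M$, we quote two results. One is the shape of the density \cite{AEK}, which serves only to rewrite the condition on $z$ (Lemma~\ref{lem:scale}). The other is the second and third step (Proposition~\ref{prop:steps}), which \cite{EHR} also quotes and which we do not claim to simplify.

\subsection*{Notations and conventions}
We write $\av X=N^{-1}\Tr X$, $|X|=(X^*X)^{1/2}$, $\|X\|_\hs=\av{X^*X}^{1/2}$, $X_{\bm x\bm y}=\bm x^*X\bm y$ and $\Im X=(X-X^*)/2\ii$. The operator norm is $\|X\|$, and $\bm e_a$ are the coordinate vectors. Entries are labelled by $\alpha=(a,b)\in[N]^2$, and $\alpha_j=(a_j,b_j)$. Constants in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on the constants in the assumptions and on fixed exponents and orders of differentiation. An event holds with very high probability (w.v.h.p.) if its complement has probability $O(N^{-D})$ for every $D$. We write $X\prec Y$ if, for every $\nu>0$, $|X|\le N^\nu Y$ w.v.h.p., uniformly in all deterministic parameters.

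\section{Main results}

Let $H=A+W$ be a real symmetric or complex Hermitian $N\times N$ matrix, with $A$ deterministic and $\E W=0$. Its eigenvalues are $\lambda_i$, its resolvent is $G(z)=(H-z)^{-1}$, and $\cS[X]:=\E WXW$. Note that $\av{X\cS[Y]}=\av{\cS[X]Y}$. For $z=E+\ii\eta$ with $\eta>0$, the matrix Dyson equation
\begin{equation}\label{eq:MDE}
M(z)^{-1}=A-z-\cS[M(z)]
\end{equation}
has a unique solution with $\Im M>0$ \cite{HRS}. It is the Stieltjes transform of a positive semidefinite matrix-valued measure of total mass $I$ \cite[Proposition~2.1]{AjEK}. The normalized trace of this measure is the self-consistent density of states $\rho$, whose support is bounded uniformly in $N$ under the assumptions below. We set $\rho(z):=\pi^{-1}\av{\Im M(z)}$ and $d(z):=\dist(z,\supp\rho)$, so that $\|M(z)\|\le1/d(z)$.

\subsection{Assumptions}
Let $\kappa(\alpha_1,\dots,\alpha_k)$ be the joint cumulant of $\sqrt Nw_{\alpha_1},\dots,\sqrt Nw_{\alpha_k}$.

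\begin{assumption}[Expectation and moments]\label{ass:mom}
We have $\|A\|\le C$, and $\E|\sqrt Nw_\alpha|^p\le C_p$ for all $p$ and $\alpha$.
\end{assumption}

\begin{assumption}[Correlations]\label{ass:cor}
(i) For all $k\ge2$, all $u,v:[N]^2\to[0,\infty)$ and all matrices $X,Y,T$,
\begin{align}
\sum_{\alpha_1,\dots,\alpha_k}|\kappa(\alpha_1,\dots,\alpha_k)|\,u(\alpha_1)v(\alpha_2)&\le C_k\|u\|_2\|v\|_2,\label{eq:kap}\\
N^{-3/2}\sum_{\alpha_1,\alpha_2,\alpha_3}|\kappa(\alpha_1,\alpha_2,\alpha_3)|\,|X_{b_1a_2}Y_{b_2a_3}T_{b_3a_1}|&\le C\|X\|\|Y\|\|T\|_\hs.\label{eq:kap3}
\end{align}
(ii) There are $\mu>0$ and sets $\cN(\alpha)$ with at most $N^{1/2-\mu}$ elements such that any family of entries $w_\alpha$ is independent of the entries outside the union of its sets $\cN(\alpha)$.
\end{assumption}

\begin{assumption}[Flatness]\label{ass:flat}
We have $\cS[X]\ge c\av X$ for all $X\ge0$.
\end{assumption}

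\begin{assumption}[Fullness]\label{ass:full}
We have $N\E|\Tr WX|^2\ge c\Tr X^2$ for all $X$ in the symmetry class of $H$.
\end{assumption}

For fixed $C_M,c_M>0$, the admissible energies are
\[
\cI:=\{E\in\R:\ \|M(z)\|\le C_M/(1+|z|)\text{ whenever }|\Re z-E|\le c_M\}.
\]

These are the assumptions of \cite{EHR}, without its additional isotropic norm on second cumulants. In the complex case \cite{EHR} bounds the cumulants of real and imaginary parts, which gives (i) by multilinearity. Condition (ii) is worded there one entry at a time; we understand it in the joint sense, as is needed to factorize expectations in a cumulant expansion.

Fullness implies flatness. Indeed, for unit vectors $\cS[\bm y\bm y^*]_{\bm x\bm x}=\E|W_{\bm x\bm y}|^2$, and $W_{\bm x\bm y}=\Tr WX_1+\ii\Tr WX_2$ with $X_1,X_2$ in the symmetry class and $\Tr X_1^2+\Tr X_2^2\ge1/2$. In the other direction,
\begin{equation}\label{eq:upper}
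\E|\Tr WX|^2\lesssim\|X\|_\hs^2,\qquad \|\cS[X]\|\lesssim\av{|X|}.
\end{equation}
The first bound is \eqref{eq:kap} for $k=2$. It gives the second for matrices of rank one by Cauchy--Schwarz, and then for all $X$ by the singular value decomposition.

\subsection{Local law}
For $E\in\supp\rho$, the fluctuation scale $\eta_{\mathfrak f}=\eta_{\mathfrak f}(E)$ is defined by $\rho([E-\eta_{\mathfrak f},E+\eta_{\mathfrak f}])=1/N$. If $E$ lies in a component of $\R\setminus\supp\rho$, let $\Delta$ be the minimum of $1$ and the length of that component, and put $\eta_{\mathfrak f}:=\max\{N^{-2/3}\Delta^{1/9},N^{-3/4}\}$.

\begin{theorem}[Optimal local laws]\label{thm:law}
Let Assumptions~\ref{ass:mom}--\ref{ass:flat} hold and fix a small $\varepsilon>0$. If $E\in\cI$ and $d(z)\ge N^\varepsilon\eta_{\mathfrak f}(E)$, then for deterministic $\bm x,\bm y,B$,
\[
|(G(z)-M(z))_{\bm x\bm y}|\prec\frac{\|\bm x\|\|\bm y\|}{1+|z|}\sqrt{\frac{\rho(z)}{N\eta}},\qquad
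|\av{(G(z)-M(z))B}|\prec\frac{\|B\|_\hs}{(1+|z|)Nd(z)}.
\]
\end{theorem}

\subsection{Rigidity and universality}

\begin{theorem}[Rigidity and absence of outliers]\label{thm:rig}
Let Assumptions~\ref{ass:mom}--\ref{ass:flat} hold, fix a small $\varepsilon>0$, and let $E\in\cI$.
\begin{itemize}
\item[(a)] We have $|\#\{i:\lambda_i<E\}-N\rho((-\infty,E))|\prec1$.
\item[(b)] If $d(E)\ge N^\varepsilon\eta_{\mathfrak f}(E)$, then w.v.h.p.\ this difference is zero and no eigenvalue lies within $d(E)/2$ of $E$.
\end{itemize}
\end{theorem}

A \emph{physical cusp point} $\mathfrak b$ is a local minimum of the density in the interior of its support with $\rho(\mathfrak b)\lesssim N^{-1/4}$, or the midpoint of a gap of length $\Delta\lesssim N^{-3/4}$. Let $\gamma$ be its slope parameter \cite[Section~2]{Cusp2}. In the two cases put $\tau=-(\pi\rho(\mathfrak b)/\gamma)^2N^{1/2}$ and $\tau=3(\gamma\Delta/4)^{2/3}N^{1/2}$, respectively. Let $p_k^{(N)}$ be the $k$-point marginal of the symmetrized eigenvalue distribution. Let $p_{k,\tau}$ be the limiting cusp correlation function of the Gaussian reference ensemble in the same symmetry class \cite{Cusp1,Cusp2}. In the complex case it is the determinant of the Pearcey kernel with parameter $\tau$.

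\begin{theorem}[Cusp universality \cite{EHR}]\label{thm:univ}
Let Assumptions~\ref{ass:mom}--\ref{ass:full} hold, and let $\mathfrak b\in\cI$ be a physical cusp point. For every $k$ there is $c(k)>0$ such that, for bounded open $\Omega\subset\R^k$ and $F\in C^1_c(\overline\Omega)$,
\begin{equation}\label{eq:univ}
\int_{\R^k}F(\bm x)\Big[\frac{N^{k/4}}{\gamma^k}p_k^{(N)}\Big(\mathfrak b+\frac{\bm x}{\gamma N^{3/4}}\Big)-p_{k,\tau}(\bm x)\Big]\rd\bm x=O_{k,\Omega}\big(N^{-c(k)}\|F\|_{C^1}\big).
\end{equation}
\end{theorem}

\section{The interpolation: Proof of the main results}

\subsection{Three estimates along the path}
Fix $R\ge12$ with $\supp\rho\subset[-R/4,R/4]$. After adjusting $C_M$ and $c_M$, we may assume that $\cI$ contains every $E$ with $d(E)\ge1$. For a large constant $C_0$ let
\[
\cD_\varepsilon:=\{z:\ |z|\le C_0,\ \|M(z)\|\le C_0,\ N\eta\rho(z)\ge N^\varepsilon\}.
\]
For $z\in\cD_\varepsilon$ write $M=M(z)$, $\rho=\rho(z)$ and $P:=\cS[\Im M]$. The Poisson formula, flatness, \eqref{eq:upper} and \eqref{eq:MDE} give
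\[
\eta\lesssim\rho\lesssim1,\qquad P\sim\rho,\qquad \Im M=M(\eta+P)M^*\lesssim\rho .
\]
Along the path \eqref{eq:path} we use the three scales
\[
\ell_t:=1-t+\eta/\|P\|,\qquad \eta_t:=\rho\,\ell_t,\qquad n_t:=N\rho\,\eta_t .
\]
They satisfy $\eta_1\sim\eta$, $N^{-1}\lesssim\ell_t\lesssim1$, $N^\varepsilon\lesssim n_t\lesssim N$, and
\begin{equation}\label{eq:scales}
\partial_tn_t=-\frac{n_t}{\ell_t},\qquad\int_0^1\frac{\rd t}{\ell_t}\lesssim\log N,\qquad\int_0^1\frac{\rd t}{\sqrt{\ell_t}}\le2 .
\end{equation}
Since $\Im Z_t=\eta+(1-t)P\ge\ell_tP$, the Ward identity $\Im G_t=G_t(\Im Z_t)G_t^*=G_t^*(\Im Z_t)G_t$ gives
\begin{equation}\label{eq:ward}
G_tPG_t^*\le\frac{\Im G_t}{\ell_t},\qquad G_t^*PG_t\le\frac{\Im G_t}{\ell_t},\qquad G_tG_t^*+G_t^*G_t\lesssim\frac{\Im G_t}{\eta_t},\qquad\|G_t\|\lesssim\frac1{\eta_t}.
\end{equation}

The following propositions hold under Assumptions~\ref{ass:mom}--\ref{ass:flat}, uniformly in $z\in\cD_\varepsilon$, $t\in[0,1]$, unit vectors $\bm x,\bm y$ and matrices with $\|B\|_\hs\le1$. They are proved in Sections~\ref{sec:self}--\ref{sec:det}.

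\begin{proposition}[Self-energy bound]\label{prop:self}
We have $\|\cS[G_t-M]\|\prec(N\eta_t)^{-1}$ and $|(G_t-M)_{\bm x\bm y}|\prec n_t^{-1/2}$.
\end{proposition}

\begin{proposition}[Local laws above the scale]\label{prop:above}
We have $|(G_t-M)_{\bm x\bm y}|\prec\sqrt{\rho/(N\eta_t)}$ and $|\av{(G_t-M)B}|\prec(N\eta_t)^{-1}$.
\end{proposition}

With $\arccot$ taking values in $(0,\pi)$, put
\[
J(z):=\sum_i\arccot\frac{\lambda_i-E}{\eta}-N\int\arccot\frac{x-E}{\eta}\,\rho(\rd x).
\]
For $E\notin\supp\rho$ put
\[
\varkappa:=d(E),\qquad\beta:=\int\frac{\rho(\rd x)}{(x-E)^2},\qquad q:=(N\beta\varkappa^2)^{1/5},
\]
and note that $\rho(E+\ii y)\sim\beta y$ for $0<y\le\varkappa$.

\begin{proposition}[Smoothed counting function]\label{prop:det}
(a) We have $J(z)\prec1$.

(b) Let $E\notin\supp\rho$ satisfy $|E|\le3R$, $\sup_{y>0}\|M(E+\ii y)\|\le C_0$ and $q\ge N^\varepsilon$. If $\eta\sim\varkappa/q^2$, then $J(E+\ii\eta)\prec q^{-1/2}$.
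\end{proposition}

To apply them, we rewrite the condition on $z$ in the theorems.

\begin{lemma}\label{lem:scale}
If $E\in\cI$, $|z|\le2R$ and $d(z)\ge N^\varepsilon\eta_{\mathfrak f}(E)$, then $Nd(z)^2\rho(z)/\eta\gtrsim N^\varepsilon$.
\end{lemma}

\begin{proof}
As $\rho(z)\gtrsim\eta$, we may assume that $d=d(z)$ is smaller than a small constant. We use the scaling relations of \cite[Remark~7.3]{AEK}, which hold for flat $\cS$ near admissible energies.

If $E\in\supp\rho$, then, depending on $E$, $\rho(z)$ is comparable to one of
\[
1,\qquad \rho_0+(\omega+\eta)^{1/3},\qquad(\omega+\eta)^{1/2}(\Delta+\omega+\eta)^{-1/6}.
\]
Here $\omega$ is the distance from $E$ to a local minimum of height $\rho_0$, or to an edge with adjacent gap $\Delta$. All three expressions are nondecreasing in $\eta$. Hence $\rho(z)\gtrsim\rho(E+\ii\eta_{\mathfrak f})\gtrsim1/(N\eta_{\mathfrak f})$, which suffices because $d=\eta$.

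If $E\notin\supp\rho$, then $\rho(z)/\eta\sim d^{-1/2}(\Delta+d)^{-1/6}$. So $Nd^2\rho(z)/\eta\gtrsim\min\{Nd^{3/2}\Delta^{-1/6},Nd^{4/3}\}\ge N^\varepsilon$.
\end{proof}

We also record an identity, with the principal branch of the logarithm:
\begin{equation}\label{eq:logM}
N\int\log(x-z)\,\rho(\rd x)=\Tr\log M^{-1}+\tfrac12\Tr M\cS[M].
\end{equation}
Indeed, by \eqref{eq:MDE} both sides have derivative $-\Tr M$, and their difference tends to zero as $z\to\ii\infty$. Let $z\to E\notin\supp\rho$, where $M(E)$ is Hermitian and invertible. The imaginary part of \eqref{eq:logM} shows that $N\rho((-\infty,E))$ is the number of negative eigenvalues of $M(E)$. In particular it is an integer. This is the band mass formula of \cite{AEK,AEKS}.

\subsection{Proof of Theorem~\ref{thm:rig}}
The function $g(s):=\pi^{-1}(2\arccot s-\arccot(s/2))$ satisfies
\begin{equation}\label{eq:g}
g'(s)=-\frac{6}{\pi(1+s^2)(4+s^2)}<0,\qquad|g(s)-\mathbf 1_{s<0}|\lesssim(1+|s|)^{-3}.
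\end{equation}
Thus the following function increases with $e$:
\begin{equation}\label{eq:count}
\mathfrak n(e):=\sum_ig\Big(\frac{\lambda_i-e}{\eta}\Big)=N\int g\Big(\frac{x-e}\eta\Big)\rho(\rd x)+\frac{2J(e+\ii\eta)-J(e+2\ii\eta)}{\pi}.
\end{equation}

Assume first that $|E|\le R$. For (a), choose $\eta$ with $N\eta\rho(z)=N^\nu$, where $\nu>0$ is arbitrarily small. Replace $g$ by the indicator function on both sides of \eqref{eq:count} at $e=E$. By \eqref{eq:g} and Proposition~\ref{prop:above}, this costs $O(N\eta\av{\Im G(z)+\Im M(z)})\prec N^\nu$. Proposition~\ref{prop:det}(a) gives the claim.

For (b), Lemma~\ref{lem:scale} in the limit $\eta\downarrow0$ gives $q^5\gtrsim N^\varepsilon$. Now take $\eta:=\varkappa/q^2$, so that $N\beta\eta^2=q$. At any $e$ with $|e-E|\le2\varkappa/3$, the parameters $\varkappa,\beta,q$ are comparable to those at $E$. Moreover $M$ is bounded above $e$, since either $|e-E|\le c_M$ or $d(e)\ge c_M/2$. Hence Proposition~\ref{prop:det}(b) and \eqref{eq:g} yield
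\[
|\mathfrak n(e)-N\rho((-\infty,E))|\prec N\beta\eta^3/\varkappa+q^{-1/2}\lesssim q^{-1/2}.
\]
An eigenvalue in $[e-\eta,e+\eta]$ would force $\mathfrak n(e+\eta)-\mathfrak n(e-\eta)\gtrsim1$. By a union bound over $O(q^2)$ intervals, w.v.h.p.\ there is no eigenvalue within $\varkappa/2$ of $E$. On that event, \eqref{eq:g} and Proposition~\ref{prop:above} give
\[
|\#\{i:\lambda_i<E\}-\mathfrak n(E)|\lesssim\frac\eta\varkappa\,N\eta\av{\Im G(z)}\prec\frac1q .
\]
So the two integers $\#\{i:\lambda_i<E\}$ and $N\rho((-\infty,E))$ coincide w.v.h.p.

Finally, (b) at $E=\pm R/3$ shows that $\spec H\subset[-R/3,R/3]$ w.v.h.p. This gives both claims for $|E|>R$.\qed

\subsection{Proof of Theorem~\ref{thm:law}}
Let $f$ be $(G-M)_{\bm x\bm y}$ or $\av{(G-M)B}$, with $\|\bm x\|=\|\bm y\|=\|B\|_\hs=1$. Bounds in the lower half-plane follow from those in the upper one by taking adjoints.

Suppose that $|z|\le R$, and put $\varkappa=d(E)$. If $\eta\ge\varkappa/4$, then $d(z)\sim\eta$. Thus $z\in\cD_{\varepsilon/2}$ by Lemma~\ref{lem:scale}, and Proposition~\ref{prop:above} at $t=1$ is the claim.

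If $\eta<\varkappa/4$, then $d(z)\sim\varkappa$ and $N\beta\varkappa^2\gtrsim N^\varepsilon$. We must show $f(z)\prec\Psi$, where $\Psi=\sqrt{\beta/N}$ or $\Psi=1/(N\varkappa)$, respectively. By Theorem~\ref{thm:rig}(b), w.v.h.p.\ $f$ is analytic and $O(N)$ on the disc $|w-E|\le\varkappa/3$. Fix $0<\nu<\varepsilon/8$. Boundary points with $\Im w\ge N^{-\nu}\varkappa$ lie in $\cD_{\varepsilon/2}$, because $\rho(w)\sim\beta\Im w$. By Proposition~\ref{prop:above} on a fine grid, w.v.h.p.\ $|f|\le N^{2\nu}\Psi$ at all these points and their conjugates. The remaining arcs have harmonic measure $O(N^{-\nu})$ seen from $z$. Since $\log|f|$ is subharmonic,
\[
\log|f(z)|\le\log(N^{2\nu}\Psi)+O(N^{-\nu}\log N).
\]

It remains to treat $|z|>R$. On the circle $|w|=R$ we have $f\prec N^{-1/2}$ or $f\prec N^{-1}$, respectively. This follows from the above if $\Re w\in\cI$, and from Proposition~\ref{prop:above} otherwise. W.v.h.p.\ the function $w^2f(w)$ is analytic for $|w|>R/3$, including infinity. The maximum principle gives the additional factor $|z|^{-2}$. This is the claim, as $\rho(z)/\eta\sim|z|^{-2}$.\qed

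\subsection{Proof of Theorem~\ref{thm:univ}}
Let $H^s:=A+\mathrm e^{-s/2}W+\sqrt{1-\mathrm e^{-s}}\,W^{\rm G}$, where $W^{\rm G}$ is an independent centred Gaussian matrix with the covariance of $W$. We quote the second and third steps.

\begin{proposition}[{\cite[Section~5]{Cusp1}, \cite[Section~3]{Cusp2}}]\label{prop:steps}
In the setting of Theorem~\ref{thm:univ}, suppose that the conclusions of Theorems~\ref{thm:law} and~\ref{thm:rig} are known for the class of ensembles satisfying its assumptions. Then, for small $\omega>0$:
\begin{itemize}
\item[(i)] the estimate \eqref{eq:univ} holds for $H^s$ at a time $s\sim N^{-1/2+\omega}$;
\item[(ii)] for $s\le N^{-1/4-\omega}$, the left-hand sides of \eqref{eq:univ} for $H$ and $H^s$ differ by $O_{k,\Omega}(N^{-c(k)}\|F\|_{C^1})$.
\end{itemize}
\end{proposition}

The main theorems of those papers concern independent entries because the local law was known only in that case. The two steps themselves are carried out for the matrix Dyson equation, as explained at the start of \cite[Section~3]{Cusp2}. They use the rigidity of individual eigenvalues, which is obtained from the statements in Theorem~\ref{thm:rig} in \cite[proof of Corollary~2.6]{Cusp1}.

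The auxiliary ensembles in these steps belong to our class. They arise by rescaling $W$ and adding an independent Gaussian matrix, whose covariance is a combination of those of $W$ and of the GOE/GUE. This rescales the higher cumulants and preserves the sets $\cN(\alpha)$. The total covariance changes by $o(1)$ times that of the GOE/GUE, so fullness persists, and $M$ stays bounded near $\mathfrak b$ by \cite[Proposition~10.1]{AEK}. Theorems~\ref{thm:law} and~\ref{thm:rig} therefore supply the hypothesis, and (i) and (ii) prove Theorem~\ref{thm:univ}.\qed

\section{Cumulant expansion along the path}\label{sec:calc}

Fix $z\in\cD_\varepsilon$ and abbreviate $\ell=\ell_t$, $n=n_t$. In both symmetry classes we work with functions of $t$ and a complex Hermitian matrix $V$, which are eventually evaluated at $V=\sqrt t\,W$. From now on
\[
G=G(t,V):=(A+V-Z_t)^{-1},\qquad\theta:=\max_{a,b}|(G-M)_{ab}|.
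\]
The bounds \eqref{eq:ward} hold for every $V$. Let $\partial_\alpha$ be the differential in $V$, extended complex-linearly and evaluated at $\bm e_a\bm e_b^*$. Thus $\partial_\alpha G=-G\bm e_a\bm e_b^*G$, and likewise for $G^*$. We write $\partial_{\bm\alpha}=\partial_{\alpha_1}\cdots\partial_{\alpha_m}$ for a tuple of length $|\bm\alpha|=m$, and $[f]_m$ for the supremum of all $|\partial_{\bm\alpha}f|$ of this order. For a large fixed $L$ define
\[
\cA:=\partial_t+\sum_{k=2}^L\frac{t^{k/2-1}}{2(k-1)!}\,N^{-k/2}\sum_{|\bm\alpha|=k}\kappa(\bm\alpha)\partial_{\bm\alpha}=\cA_2+\cA_{\ge3},
\]
where $\cA_{\ge3}$ collects the terms with $k\ge3$. Since $W$ is Hermitian, both parts map real functions to real functions.

\begin{lemma}\label{lem:ito}
For smooth $f$ with bounded derivatives,
\[
\frac{\rd}{\rd t}\E f(t,\sqrt t\,W)=\E(\cA f)(t,\sqrt t\,W)+O\big(N^{3/2-\mu L}[f]_{L+1}\big).
\]
\end{lemma}

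The proof is in Appendix~\ref{app}. The rest of this section is deterministic. Since $\partial_tG=-G\cS[M]G$, we have
\begin{equation}\label{eq:drift}
\cA_2G=G\,\cS[G-M]\,G .
\end{equation}
The following notion plays the role of a bound on the quadratic variation.

\begin{definition}
A function $X$ is \emph{$\psi$-regular} at $(t,V)$ if for each $1\le m\le L$ there is $u:[N]^2\to[0,\infty)$ such that, at this point,
\[
N^{-m/2}|\partial_{\alpha_1}\cdots\partial_{\alpha_m}X|\lesssim\sum_{j=1}^mu(\alpha_j),\qquad\|u\|_2\lesssim\psi\ell^{-1/2},\qquad\|u\|_\infty\lesssim\psi .
\]
\end{definition}

\begin{lemma}[Chain rule]\label{lem:chain}
Let the real functions $X_i$ be $\psi$-regular, and let $\Phi(t,x)$ be smooth, with partial derivatives $\Phi_{i_1\dots i_j}$ in $x$. Then, with a constant independent of the number of variables,
\[
\Big|\cA[\Phi(t,X)]-\partial_t\Phi-\sum_i\Phi_i\,\cA X_i\Big|\lesssim\frac1\ell\sum_{j=2}^L\psi^j\sum_{i_1,\dots,i_j}|\Phi_{i_1\dots i_j}| .
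\]
\end{lemma}

\begin{proof}
The left-hand side consists of the terms in which $\partial_{\bm\alpha}$ is distributed over $j\ge2$ factors $X_{i_1},\dots,X_{i_j}$. Bound $j-2$ factors using $\|u\|_\infty$. The other two depend on disjoint sets of indices, so \eqref{eq:kap} bounds their sum by $O(\psi^2/\ell)$.
\end{proof}

\begin{lemma}[Matrix elements]\label{lem:iso}
Let $\bm x,\bm y$ be unit vectors and $\cV:=\{\bm x,\bm y,\bm e_1,\dots,\bm e_N\}$. Suppose that $|G_{\bm u\bm v}|\lesssim1$ for $\bm u,\bm v\in\cV$, that $\|\cS[G-M]\|\lesssim\rho/\sqrt n$, and that $(\Im G)_{\bm x\bm x}+(\Im G)_{\bm y\bm y}\lesssim\Gamma$ for some $\Gamma\ge\rho$. Then the real and imaginary parts of $X=(G-M)_{\bm x\bm y}$ are $\psi$-regular and $|\cA X|\lesssim\psi/\ell$, where $\psi=\Gamma/\sqrt n$.
\end{lemma}

\begin{proof}
Up to sign, $\partial_{\bm\alpha}X$ is the sum of $G_{\bm xa_1}G_{b_1a_2}\cdots G_{b_m\bm y}$ over the orderings of $\bm\alpha$. By \eqref{eq:ward},
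\[
\|G^*\bm x\|^2+\|G\bm y\|^2\lesssim\Gamma/\eta_t=\psi\sqrt{N/\ell}.
\]
Note also that $\Gamma/\eta_t\gtrsim1$ and $\psi\gtrsim N^{-1/2}$. Regularity follows with $u=N^{-1/2}|G_{\bm xa}G_{b\bm y}|$ for $m=1$, and $u=N^{-1}|G_{\bm xa}|$ for $m\ge2$. Applying \eqref{eq:kap} to the first and last factors gives $|\cA_{\ge3}X|\lesssim N^{-1/2}\Gamma/\eta_t=\psi\ell^{-1/2}$. Finally, \eqref{eq:drift} gives $|\cA_2X|\lesssim(\rho/\sqrt n)(\Gamma/\eta_t)=\psi/\ell$.
\end{proof}

\begin{lemma}[Traces]\label{lem:cycle}
Suppose that $\theta\lesssim1$. If $k\ge3$ and $|T_{ba}|\le v_bv'_a$, then
\begin{equation}\label{eq:cycle}
N^{-k/2}\sum_{|\bm\alpha|=k}|\kappa(\bm\alpha)|\,|G_{b_1a_2}\cdots G_{b_{k-1}a_k}T_{b_ka_1}|\lesssim\|T\|_\hs+(1+\sqrt N\theta)\frac{\|v\|_2\|v'\|_2}N,
\end{equation}
and any factor $G$ may be replaced by $G^*$. If also $\av{\Im G}\lesssim\rho$, then for every matrix $B$,
\begin{equation}\label{eq:trace}
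|\cA_{\ge3}\Tr GB|\lesssim\eta_t^{-1}(1+\sqrt n\,\theta)\|BG\|_\hs .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:kap}, $\sum|\kappa(\bm\alpha)|v_{b_k}v'_{a_1}\lesssim N\|v\|_2\|v'\|_2$. This settles $k\ge4$. For $k=3$, write $|G_{b_1a_2}G_{b_2a_3}|\le|M_{b_1a_2}M_{b_2a_3}|+O(\theta)$ and apply \eqref{eq:kap3} to the first term.

For \eqref{eq:trace} take $T=GBG$, $v_b=\|G^*\bm e_b\|$ and $v'_a=\|BG\bm e_a\|$. By \eqref{eq:ward}, $\|T\|_\hs\lesssim\eta_t^{-1}\|BG\|_\hs$ and $\|v\|_2\|v'\|_2/N\lesssim\ell^{-1/2}\|BG\|_\hs$. It remains to use $\eta_t\ell^{-1/2}=\sqrt{n/N}\lesssim1$.
\end{proof}

\section{The self-energy bound: Proof of Proposition~\ref{prop:self}}\label{sec:self}

\subsection{The key inequality}
Normalize the self-energy by
\[
\cT[X]:=P^{-1/2}\cS[X]P^{-1/2},\qquad D:=\cT[G-M],\qquad\text{so that}\qquad\cT[\Im G]=I+\Im D .
\]
By \eqref{eq:drift}, $\cA_2D=\cT[GP^{1/2}DP^{1/2}G]$. Keeping $G$ and $D$ fixed and averaging over a copy $\widetilde W$ of $W$, we can write this as
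\[
(\cA_2D)_{\bm x\bm y}=\widetilde\E\,\big(P^{1/2}G^*\widetilde WP^{-1/2}\bm x\big)^*D\,\big(P^{1/2}G\widetilde WP^{-1/2}\bm y\big).
\]
The Cauchy--Schwarz inequality and \eqref{eq:ward} give
\begin{equation}\label{eq:key}
\|\cA_2D\|\le\|D\|\,\|\cT[GPG^*]\|^{1/2}\|\cT[G^*PG]\|^{1/2}\le\frac{\|D\|(1+\|D\|)}{\ell}.
\end{equation}
The linear term has coefficient exactly $1/\ell$, which by \eqref{eq:scales} is the rate at which $n$ decreases. The two effects therefore cancel in $n\|D\|$. To exploit this we replace the norm by a smooth function. Put
\[
\cX:=n\begin{pmatrix}0&D\\D^*&0\end{pmatrix},\qquad\sigma:=\log\Tr\mathrm e^{\cX},\qquad Q:=\mathrm e^{\cX-\sigma}.
\]
Then $Q\ge0$, $\Tr Q=1$ and
\begin{equation}\label{eq:soft}
n\|D\|\le\sigma\le\Tr Q\cX+\log2N,
\end{equation}
because $\sigma-\Tr Q\cX=-\Tr Q\log Q$.

\begin{lemma}\label{lem:sigma}
Suppose that $\theta\lesssim1$ and $\sigma\lesssim\sqrt n$. Then $|\partial_{\bm\alpha}\sigma|\lesssim1$ for $|\bm\alpha|\ge1$, the function $\sigma$ is $1$-regular, and
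\[
\cA\sigma\le C\big(\ell^{-1}\log N+\ell^{-1/2}\sqrt n\,\theta\big).
\]
\end{lemma}

\begin{proof}
Since $\|D\|\lesssim1$, flatness gives $\av{\Im G}\lesssim\|\cS[\Im G]\|\lesssim\rho$. Hence $\|G\|_\hs^2\lesssim1/\ell$.

\emph{Derivatives of $\cX$.} A derivative of $G$ is a combination of boundedly many matrices $G\bm e_a\bm e_b^*G$ with bounded coefficients. Each has trace norm $O(1/\eta_t)$ by \eqref{eq:ward}. So \eqref{eq:upper} gives $\|\partial_{\bm\alpha}\cX\|\lesssim1$.

Next, for a unit vector $\bm y$,
\[
\cS[G\bm e_a\bm e_b^*G]\bm y=K_bG\bm e_a,\qquad K_b:=\widetilde\E[\xi_b\widetilde W],\qquad\xi_b:=(G\widetilde W)_{b\bm y}.
\]
Apply Cauchy--Schwarz and \eqref{eq:upper} to $\Tr K_bK_b^*=\widetilde\E[\xi_b\Tr\widetilde WK_b^*]$. This gives $\Tr K_bK_b^*\lesssim N^{-1}\widetilde\E|\xi_b|^2\lesssim N^{-2}\|G^*\bm e_b\|^2$. Therefore
\[
\sum_\alpha\|\cS[\partial_\alpha G]\bm y\|^2\lesssim\frac{\|G\|^2\|G\|_\hs^2}N\lesssim\frac1{N\eta_t^2\ell},
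\]
and the same holds for $G^*$. Put $\|U\|_Q^2:=\Tr Q(U^*U+UU^*)$ and $v(\alpha):=\|\partial_\alpha\cX\|_Q$. Since $n/\rho=N\eta_t$ and $(\partial_{ab}\cX)^*=\partial_{ba}\cX$, we obtain
\begin{equation}\label{eq:v}
\|v\|_2^2\lesssim N/\ell,\qquad\|v\|_\infty\lesssim1 .
\end{equation}

\emph{Derivatives of $\log\Tr\exp$.} Denote its $j$-th differential at $\cX$ by $h_j$. By Duhamel's formula, $h_j[U_1,\dots,U_j]$ is a combination of products of averages of traces
\[
\Tr Q^{s_1}U_{i_1}\cdots Q^{s_m}U_{i_m},\qquad s_i\ge0,\quad s_1+\dots+s_m=1,
\]
with each $U_i$ occurring once in every product. H\"older's inequality gives $|h_j|\lesssim\prod_i\|U_i\|$. If all $\|U_i\|\lesssim1$, then in addition
\begin{equation}\label{eq:h}
|h_1|\le\|U_1\|_Q,\qquad|h_2|\lesssim\|U_1\|_Q\|U_2\|_Q,\qquad|h_3|\lesssim\|U_1\|_Q+\|U_2\|_Q+\|U_3\|_Q .
\end{equation}
To see this, let $s,s'\ge0$ with $s+s'=1/2$. In an eigenbasis of $Q$,
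\[
\Tr|Q^sUQ^{s'}|^2=\sum_{i,j}Q_{ii}^{2s}Q_{jj}^{2s'}|U_{ij}|^2\le\sum_{i,j}(Q_{ii}+Q_{jj})|U_{ij}|^2=\|U\|_Q^2 .
\]
Traces with $m\le2$ are now bounded by Cauchy--Schwarz. If $m=3$, the two exponents adjacent to some $U_i$ add up to at least $1/2$. Split off a factor $Q^sU_iQ^{s'}$ there, and bound the rest by H\"older's inequality. This proves \eqref{eq:h}.

\emph{Conclusion.} We have shown $|\partial_{\bm\alpha}\sigma|\lesssim1$ and $|\partial_\alpha\sigma|\le v(\alpha)$. So $\sigma$ is $1$-regular, with $u=N^{-1/2}v$ for $m=1$ and $u=1/N$ for $m\ge2$.

The difference $\cA\sigma-\Tr Q\,\cA\cX$ consists of the terms containing some $h_j$ with $j\ge2$. By \eqref{eq:kap} and \eqref{eq:h}, the cumulants of order $2$, of order $3$ and of higher order contribute at most constant multiples of $N^{-1}\|v\|_2^2$, $N^{-1/2}\|v\|_2$ and $1$, respectively. By \eqref{eq:v}, all three are $O(1/\ell)$.

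Next, \eqref{eq:scales}, \eqref{eq:key} and \eqref{eq:soft} give
\[
\Tr Q\,\cA_2\cX\le-\frac{\Tr Q\cX}\ell+n\|\cA_2D\|\le\frac{\log2N+\sigma^2/n}{\ell}\lesssim\frac{\log N}\ell .
\]
Finally, for unit vectors $D_{\bm x\bm y}=\Tr(G-M)B$ with $B=\cS[P^{-1/2}\bm y\bm x^*P^{-1/2}]$, and $\|B\|\lesssim1/(N\rho)$ by \eqref{eq:upper}. Hence \eqref{eq:trace} yields $\|\cA_{\ge3}\cX\|\lesssim(1+\sqrt n\,\theta)\ell^{-1/2}$.
\end{proof}

\subsection{A truncated moment}
Lemmas~\ref{lem:iso} and~\ref{lem:sigma} require a priori bounds. We obtain them by differentiating a function that is constant in $V$ wherever they fail.

Let $x_0:=\sigma$. Let $x_1,\dots,x_r$ be the real and imaginary parts of $\sqrt n\,(G-M)_{\bm u\bm v}$ for $\bm u,\bm v\in\cV$, so that $r\lesssim N^2$. Take an even $p$ so large that $\omega:=r^{1/p}\le N^{\mu/2}$. Fix a smooth, concave, nondecreasing function $\varphi$ that equals $s$ for $s\le1$ and is constant for $s\ge2$. Define
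\[
\Lambda:=\Big(r+\sum_{i=0}^rx_i^p\Big)^{1/p},\qquad\Phi:=n^{p/2}\varphi\big(\Lambda^p/n^{p/2}\big).
\]
At fixed $x$ we have $\partial_t\Phi\le0$, because $n$ decreases and $\varphi(s)\ge s\varphi'(s)$. All $x$-derivatives of $\Phi$ vanish outside the set $\{\Lambda\le2\sqrt n\}$.

On this set $\Phi\sim\Lambda^p$, $|G_{\bm u\bm v}|\lesssim1$ and $\|\cS[G-M]\|\lesssim\rho\sigma/n\lesssim\rho/\sqrt n$. So Lemma~\ref{lem:sigma} applies, and so does Lemma~\ref{lem:iso} with $\Gamma\sim1$. They show that all $x_i$ are $1$-regular and that
\begin{equation}\label{eq:Ax}
\cA x_0\le C\big(\ell^{-1}\log N+\ell^{-1/2}\Lambda\big),\qquad\cA x_i=-\frac{x_i}{2\ell}+O(\ell^{-1})\quad(i\ge1).
\end{equation}
H\"older's inequality gives $\sum_i|x_i|^{p-j}\lesssim\omega^j\Lambda^{p-j}$ for $j\le p$. Hence, on the same set and for every $j\ge1$,
\begin{equation}\label{eq:Phi}
\sum_{i_1,\dots,i_j}|\Phi_{i_1\dots i_j}|\lesssim\omega^j\Lambda^{p-j}\le\omega\Lambda^{p-1}.
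\end{equation}
Insert \eqref{eq:Ax} and \eqref{eq:Phi} into Lemma~\ref{lem:chain}. We have $\Phi_0\ge0$, and the terms $-x_i/2\ell$ make a nonpositive contribution. Thus, for every $V$,
\begin{equation}\label{eq:APhi}
\cA\Phi\le C\big(\ell^{-1}\omega(\log N)\,\Phi^{1-1/p}+\ell^{-1/2}\Phi\big).
\end{equation}

To bound the error in Lemma~\ref{lem:ito}, note that $|\partial_{\bm\alpha}x_i|\lesssim\sqrt n$ when $\Lambda\le2\sqrt n$. Moreover, for $j>p$ the left-hand side of \eqref{eq:Phi} vanishes unless $\Lambda\sim\sqrt n$. This gives the first of the following bounds, and the second is obtained in the same way:
\begin{equation}\label{eq:cut}
[\Phi]_m\lesssim N^{p/2}\omega^m,\qquad[\chi]_m\lesssim\omega^m\quad\text{for}\quad\chi:=\varphi'\big(\Lambda^p/n^{p/2}\big).
\end{equation}
As $\omega\le N^{\mu/2}$, the error in Lemma~\ref{lem:ito} is $O(1)$ once $L$ is large.

By \eqref{eq:APhi} and Jensen's inequality, $y(t):=(1+\E\Phi)^{1/p}$ therefore satisfies
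\[
y'\le C\big(\ell^{-1}\omega\log N+\ell^{-1/2}y\big).
\]
Since $G_0=M$, we have $y(0)\lesssim\omega+\log N$. Gronwall's lemma and \eqref{eq:scales} give $y\lesssim\omega\log^2N$. Finally $\Phi\ge\min\{\Lambda,\sqrt n\}^p$, so for $0<\nu<\varepsilon/2$,
\[
\mathbb P\big(\max_i|x_i|\ge N^\nu\big)\lesssim N^{2-\nu p}(\log N)^{2p}.
\]
As $p$ is arbitrarily large, $x_i\prec1$ for all $i$. By \eqref{eq:soft} this is Proposition~\ref{prop:self}.\qed

\section{Local laws above the scale: Proof of Proposition~\ref{prop:above}}

The drift \eqref{eq:drift} is now a known forcing term, and all remaining estimates follow from one lemma. The functions $X$ to which we apply it, together with $\partial_tX$ and all $\partial_{\bm\alpha}X$, are $O(N^C)$ wherever $\theta\lesssim1$, with $C$ independent of $|\bm\alpha|$. This holds because $\|G\|\lesssim N$ and each further derivative adds one bounded entry of $G$ or $G^*$.

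\begin{lemma}[Integration]\label{lem:int}
Let $X$ be such a function, real and with $X(0,0)=0$. Let $\psi_t\ge N^{-C}$ be deterministic and nondecreasing in $t$. Suppose that for all fixed $\nu>0$ and $L$, w.v.h.p.\ at $(t,\sqrt t\,W)$ and uniformly in $t$, the function $X$ is $N^\nu\psi_t$-regular and $|\cA X|\le N^\nu\psi_t/\ell$. Then $X(t,\sqrt t\,W)\prec\psi_t$.
\end{lemma}

\begin{proof}
Take $\chi$ from \eqref{eq:cut}, with a fixed, sufficiently large exponent. It takes values in $[0,1]$ and vanishes unless $\theta\lesssim1$. Since $x_i\prec1$, it equals $1$ near $(t,\sqrt t\,W)$ w.v.h.p. For any even $p$ the function $f=X^p\chi$ satisfies $[f]_m\lesssim N^{Cp+\mu m/2}$. So the error in Lemma~\ref{lem:ito} is negligible for large $L$. The exceptional events are negligible too, as $\cA f$ is polynomially bounded.

Fix $t_*$, and put $\psi=N^\nu\psi_{t_*}$ and $y=(\psi^p+\E f)^{1/p}$. For $t\le t_*$, Lemma~\ref{lem:chain} and H\"older's inequality give
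\[
(y^p)'\le\frac C\ell\Big(\psi^p+\sum_{j=1}^p\psi^j\,\E|X|^{p-j}\chi\Big)\lesssim\frac{\psi\,y^{p-1}}\ell .
\]
Thus $y(t_*)\lesssim\psi\log N$ by \eqref{eq:scales}, and Markov's inequality concludes the proof.
\end{proof}

\subsection*{The isotropic law}
Suppose that $(\Im G_t)_{\bm x\bm x}\prec\Gamma$ for all $t$ and all unit $\bm x$, where $\Gamma\ge\rho$ is deterministic and independent of $t$. Proposition~\ref{prop:self} gives this with $\Gamma\sim1$, and it also gives the other hypotheses of Lemma~\ref{lem:iso}. Lemma~\ref{lem:int} then yields $(G_t-M)_{\bm x\bm y}\prec\Gamma/\sqrt n$. Since $\Im M\lesssim\rho$, we may replace $\Gamma$ by $\rho+N^{-\varepsilon/2}\Gamma$. As $\rho\gtrsim N^{-1/2}$, after $O(1/\varepsilon)$ repetitions we reach $\Gamma\sim\rho$. The resulting bound $\rho/\sqrt n$ is the claim. In particular,
\begin{equation}\label{eq:apriori}
(\Im G_t)_{\bm x\bm x}\lesssim\rho\quad\text{w.v.h.p.},\qquad\theta\prec\rho/\sqrt n=(N\ell)^{-1/2}.
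\end{equation}

\subsection*{The averaged law}
Let $X=\av{(G-M)B}$ and $\psi=1/(N\eta_t)$. Apply \eqref{eq:ward} and \eqref{eq:apriori} to the coordinate vectors and to the eigenvectors of $B^*B$. This gives
\[
\|G\bm e_a\|+\|G^*\bm e_a\|+\|BG\|_\hs\prec\ell^{-1/2}.
\]
For $m=1$ take $u=N^{-3/2}|(GBG)_{ba}|$. Then $\|u\|_2=N^{-1}\|GBG\|_\hs\prec\psi\ell^{-1/2}$. Since $\|B\|\le\sqrt N$, also $\|u\|_\infty\prec1/(N\ell)\lesssim\psi$. For $m\ge2$ take $u=N^{-2}\|BG\bm e_a\|\max_c\|G^*\bm e_c\|$, for which $\|u\|_\infty\le\|u\|_2\prec1/(N\ell)\lesssim\psi$. This is the required regularity. By \eqref{eq:drift}, Proposition~\ref{prop:self} and \eqref{eq:trace},
\[
|\cA_2X|\le\|\cS[G-M]\|\,\|G\|_\hs\|BG\|_\hs\prec\psi/\ell,\qquad|\cA_{\ge3}X|\prec\psi\ell^{-1/2}.
\]
Lemma~\ref{lem:int}, applied to the real and imaginary parts, gives $X\prec\psi$.\qed

\section{The determinant: Proof of Proposition~\ref{prop:det}}\label{sec:det}

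The spectrum of $A+V-Z_t$ lies in the lower half-plane, so we may define
\[
X:=\Im\Big[\Tr\log(A+V-Z_t)-\Tr\log M^{-1}-\frac t2\Tr M\cS[M]\Big].
\]
Then $X(0,0)=0$, and $X(1,W)=-J(z)$ by \eqref{eq:logM}. With $\Xi:=G-M$,
\[
\partial_\alpha X=(\Im G)_{ba},\qquad\cA_2X=\Im\Tr\big(G\cS[M]-\tfrac12G\cS[G]-\tfrac12M\cS[M]\big)=-N\av{\Re\Xi\;\cS[\Im\Xi]}.
\]
A higher derivative of $X$ is a sum of differences between a cyclic product of entries of $G$ and the same product for $G^*$. By telescoping, it is a sum of cyclic products in which one factor is an entry of $\Im G$. By \eqref{eq:apriori} and positivity, that factor is $O(\rho)$ w.v.h.p. For regularity we can thus take $u=N^{-1/2}|(\Im G)_{ba}|$ if $m=1$, and $u=\rho/N$ if $m\ge2$. Moreover, \eqref{eq:cycle} with $T=\Im G$ gives $|\cA_{\ge3}X|\prec\|\Im G\|_\hs+\rho\ell^{-1/2}$. By Lemma~\ref{lem:int}, a bound $J(z)\prec\psi$ with a time-independent $\psi\gtrsim\rho$ follows from
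\begin{equation}\label{eq:need}
\|\Im G\|_\hs^2\prec\frac{\psi^2}\ell,\qquad|\av{\Re\Xi\;\cS[\Im\Xi]}|\prec\frac\psi{N\ell}.
\end{equation}
For $\psi=1$ these follow from $\|G\|\lesssim1/\eta_t$, $\av{\Im G+\Im M}\prec\rho$ and Proposition~\ref{prop:self}. This proves (a).

For (b) we take $\psi=q^{-1/2}$. We have $n\gtrsim N\beta\eta^2\sim q$. Also $\rho\sim\beta\eta\lesssim q^{-2}\le\psi$, because $\beta\varkappa\sim\rho(E+\ii\varkappa)\lesssim1$. We compare $z$ with $z':=E+\ii q\eta$ and mark the objects belonging to $z'$ with a prime. Both points lie in $\cD_{\varepsilon/2}$, and
\[
\rho'\sim q\rho,\qquad\ell'\sim\ell,\qquad\eta_t'\sim q\eta_t .
\]

For fixed $t$ and $V$, the matrix $G$ is analytic in $z$, has positive imaginary part, and satisfies $-zG\to I$ as $z\to\ii\infty$. Like $M$, it is therefore the Stieltjes transform of a positive matrix-valued measure. Consequently $y^{-1}\Im G(E+\ii y)$ is a nonincreasing matrix function of $y$, and its normalized trace bounds $\av{|\partial_zG(E+\ii y)|}$. The same holds for $M$. It follows that
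\[
U:=\Im G-q^{-1}\Im G'\ge0,\qquad U_M:=\Im M-q^{-1}\Im M'\ge0,\qquad\av{|\Xi-\Xi'|}\le q\av{\Im G+\Im M}\prec q\rho .
\]
The Poisson formula gives $\av{U_M}\le\beta\eta(q\eta/\varkappa)^2\lesssim\rho/q^2$. The averaged law at $z$ and $z'$ then gives $\av U\prec\rho/q^2+\rho/n\lesssim\rho/q$. By positivity, these are bounds on trace norms. Hence
\[
\|\Im G\|_\hs^2=\av{U\,\Im G}+q^{-1}\av{\Im G'\,\Im G}\prec\frac\rho{q\eta_t}=\frac1{q\ell}.
\]
For the second quantity in \eqref{eq:need}, the symmetry of $\cS$ gives
\[
\av{\Re\Xi\;\cS[\Im\Xi]}=\av{\cS[\Re\Xi](U-U_M)}+q^{-1}\av{\cS[\Re\Xi']\,\Im\Xi'}+q^{-1}\av{\cS[\Im\Xi']\,\Re(\Xi-\Xi')}.
\]
In each term, bound the factor containing $\cS$ in operator norm by Proposition~\ref{prop:self}, and the other factor in trace norm. Each term is $\prec\rho/(qN\eta_t)=1/(qN\ell)$. This proves \eqref{eq:need}, and with it (b).\qed

\appendix
\section{The cumulant expansion: Proof of Lemma~\ref{lem:ito}}\label{app}

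We show that for smooth $h$,
\begin{equation}\label{eq:cum}
\E w_\alpha h(W)=\sum_{j=1}^{L-1}\frac{N^{-(j+1)/2}}{j!}\sum_{|\bm\beta|=j}\kappa(\alpha,\bm\beta)\,\E\partial_{\bm\beta}h(W)+O\big(N^{-1/2-\mu L}[h]_L\big).
\end{equation}
The lemma follows by inserting this into $\frac{\rd}{\rd t}\E f=\E\partial_tf+\frac1{2\sqrt t}\sum_\alpha\E w_\alpha\partial_\alpha f$. The argument is the local Taylor expansion familiar from Stein's method \cite{RR}.

We may assume that $\cN(\alpha)$ contains $\alpha$ and that all index sets are invariant under transposition. Let $W^K$ be $W$ with the entries in $K$ set to zero, and write $w_{\bm\alpha}=w_{\alpha_1}\cdots w_{\alpha_k}$. We claim that if $r\ge1$, $|\bm\alpha|=k$ and $|K|\lesssim N^{1/2-\mu}$, then there are coefficients $c_{\bm\beta}$, independent of $h$, such that
\begin{equation}\label{eq:claim}
\E w_{\bm\alpha}h(W^K)=\sum_{|\bm\beta|<r}c_{\bm\beta}\,\E\partial_{\bm\beta}h(W)+O\big(N^{-k/2-\mu r}[h]_r\big).
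\end{equation}

Put $K'=K\cup\bigcup_j\cN(\alpha_j)$. By independence,
\[
\E w_{\bm\alpha}h(W^K)=\E w_{\bm\alpha}\,\E h(W)+\E\big[w_{\bm\alpha}\big(h(W^K)-h(W^{K'})\big)\big]-\E w_{\bm\alpha}\,\E\big[h(W)-h(W^{K'})\big].
\]
Expand both differences around $W^{K'}$ up to order $r-1$. The remainders are within the error of \eqref{eq:claim}, since $\sum_{\beta\in K'}|w_\beta|$ is $O(N^{-\mu})$ in every $L^p$. This proves the case $r=1$. For $1\le m<r$ there are $O(N^{m/2-\mu m})$ terms of order $m$. Apply to each of them the induction hypothesis, with $r-m$ in place of $r$ and a derivative of order $m$ in place of $h$. Each term contributes an error $O(N^{-(k+m)/2-\mu(r-m)}[h]_r)$. This proves \eqref{eq:claim}.

Now take $k=1$, $K=\emptyset$ and $r=L$, and symmetrize the coefficients. If $h$ is a polynomial of degree less than $L$, then \eqref{eq:claim} is exact. So is \eqref{eq:cum}, by the moment--cumulant formula. Testing both identities on monomials of increasing degree shows that their coefficients agree. This proves \eqref{eq:cum}.\qed

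\end{document}
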